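# Deformed surface codes with asymptotically optimal thresholds at large bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clifford deformations raise the threshold of the surface code under biased Pauli noise. We ask how far they can raise it as the bias $\eta$ grows. We first prove that a translation-invariant pattern of Hadamard gates gives a threshold of at least $1/2-0.972/\sqrt\eta$ for all large $\eta$. Its gap to $50\%$ is within a factor $1.38$ of the no-cloning limit. We then add two-qubit Clifford gates on a fraction $O(1/\eta)$ of the qubits, which leaves every check local and of weight at most five. We prove that the resulting codes are asymptotically optimal among all stabilizer codes, including the leading constant of the gap. The proofs show that strong dephasing lets a deformed surface code simulate any fixed stabilizer code at vanishing cost in noise.

## I. Introduction

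Single-qubit Clifford gates do not change the parameters of a stabilizer code, but they can greatly change its response to biased noise. The XY [1] and XZZX [2] codes are the standard examples. Dua, Kubica, Jiang, Flammia and Gullans [3] introduced the general class of Clifford-deformed surface codes (CDSCs) and asked which deformation is best at a given bias. They found random and translation-invariant CDSCs whose numerical thresholds track or exceed the hashing bound. They also noted that low-depth circuits can serve as deformations.

At infinite bias, $50\%$ thresholds have been proved for several families [1,2,4]. At finite bias the published evidence is mainly numerical, and finite-size effects grow with the bias [5]. A separate line of work raises the thresholds of Pauli channels by concatenating repetition codes and other degenerate codes with random codes [6–9]. Those constructions are not geometrically local. We show that at large bias the surface code can inherit their thresholds.

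We use the setting of Ref. [3]. The code has $L\times L$ qubits and open boundaries, and syndrome measurements are perfect. The qubits suffer independent Pauli errors with $p_X=p_Y=p_Z/(2\eta)$ and total rate $p\le 1/2$. Let $p_{\rm stab}(\eta)$ be the supremum of the rates at which stabilizer codes of any kind protect one qubit with arbitrarily small failure probability.

There are two benchmarks for the gap $1/2-p$. The hashing bound has gap asymptotic to $\frac12\sqrt{\ln\eta/\eta}$. Cloning rules out reliable decoding once $p+\sqrt{p_Xp_Y}+\sqrt{p_Yp_Z}+\sqrt{p_Zp_X}$ reaches $1/2$ [10], so
$$
\tfrac12-p_{\rm stab}(\eta)\ \ge\ \frac{1/\sqrt2-o(1)}{\sqrt\eta}. \tag{1}
$$

**Theorem 1.** Let $c_0=\big(1+\frac1{2\pi e}\big)^{-1/2}<0.972$. For every sufficiently large $\eta$, some periodic pattern of Hadamard gates gives a CDSC with threshold at least $1/2-c_0/\sqrt\eta$.

**Theorem 2.** The limit
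$$
c_*=\lim_{\eta\to\infty}\sqrt\eta\,\big(\tfrac12-p_{\rm stab}(\eta)\big)
$$
exists and lies in $[1/\sqrt2,\,c_0]$. For every $c>c_*$ and every sufficiently large $\eta$, some deformation of the surface code has threshold at least $1/2-c/\sqrt\eta$. This deformation is a single layer of gates, periodic away from the boundary. It consists of Hadamards and of two-qubit Clifford gates within plaquettes. The latter touch a fraction $O(1/\eta)$ of the qubits, and all checks have weight at most five.

In both theorems the logical error rate at the stated $p$ decays exponentially in $L$.

We build on several known ideas. Measuring a surface-code qubit in the $X$ or $Z$ basis deletes or contracts its edge [11]. Bell measurements implement Clifford circuits [12]. Repetition codes are natural inner codes for biased noise [7,13]. We also use channel polarization [14,15] and the less-noisy order on channels [16].

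## II. Clifford deformations

Place the qubits on the edges of $\mathbb Z^2$ whose midpoints lie in a square tilted by $45^\circ$. The checks are products of $Z$ around plaquettes and of $X$ over stars. Truncated plaquettes are checks along two opposite sides, the *plaquette sides*. Truncated stars are checks along the other two, the *star sides*.

We keep these checks fixed and let the deformation act on the noise. An error is a pair $(x,z)$ of binary vectors, and phases are ignored. The *value* of a Pauli operator is $1$ if it anticommutes with the error and $0$ otherwise. Values add modulo two under multiplication.

Set
$$
\varepsilon=p_X+p_Y=\frac p{1+\eta},\qquad \beta=1-p-p_Z=1-2p+\varepsilon .
$$
The error on an undeformed qubit has law
$$
W(0,z)=\tfrac12\big[1-\varepsilon+(-1)^z\beta\big],\qquad W(1,z)=\tfrac12\varepsilon . \tag{2}
$$
If $p=1/2-c/\sqrt\eta$ and $\eta\to\infty$, then
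$$
\varepsilon\sim\frac1{2\eta},\qquad \frac{\beta^2}{\varepsilon}\to8c^2. \tag{3}
$$

A qubit is *flipped* if its physical error is $X$ or $Y$, which has probability $\varepsilon$. Equivalently, its physical $Z$ operator has value $1$. In our frame this *flip operator* is $Z$ on an undeformed edge and $X$ on a Hadamard edge. A two-qubit Clifford gate can make the flip operators of a pair equal to any two independent commuting Paulis on that pair.

It suffices to decode at the largest error rate claimed. Indeed, the Pauli eigenvalues of the channel are $(\beta,\beta,1-2\varepsilon)$. For $\eta\ge1$, increasing $p$ multiplies them by $(v,v,u)$ with $0\le v\le u\le1$. These are the eigenvalues of another Pauli channel, which the decoder can simulate.

### Repetition chains

A *chain* consists of $m$ undeformed qubits with checks $X_iX_{i+1}$ and logical operators $X_1$ and $\prod_iZ_i$. Its effective error is $\bar x=\sum_i x_i$ and $\bar z=z_1$. For a stabilizer code $Q$, let $Q_m$ be the code obtained by encoding each qubit of $Q$ in a chain.

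Let $\widetilde W$ be the law under which $x$ and $z$ are independent, with $\Pr(x=1)=\varepsilon$ and $\mathbb E(-1)^z=\beta$. Its total variation distance from $W$ is $\varepsilon\beta$. For fixed $Q$ and $m=O(1/\varepsilon)$, replacing $W$ by $\widetilde W$ therefore changes the failure probability of $Q_m$ by $O(\beta)$. This vanishes in the limit (3).

Under $\widetilde W$, the bit $\bar x$ is independent of $\bar z$ and the chain syndrome, and
$$
\Pr(\bar x=1)=\tfrac12\big[1-(1-2\varepsilon)^m\big]\le m\varepsilon. \tag{4}
$$
Inferring $\bar z$ from the syndrome is equivalent to inferring a uniform bit from $m$ independent copies, each correct with probability $(1+\beta)/2$.

## III. Simulating a stabilizer code

Call $Q$ *series–parallel* if it is built from one qubit by repeatedly joining two copies of the current code with the check $\bar X\bar X$ or $\bar Z\bar Z$.

**Proposition 3.** There is an absolute constant $\gamma>0$ with the following property. Fix $T>0$ and a stabilizer code $Q$ with one logical qubit. Suppose that $\varepsilon$ is small enough in terms of $Q$ and $T$, that $m\le T/\varepsilon$, and that $Q_m$ can be decoded with failure probability at most $\gamma$.

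(a) Some deformation has logical error rate $e^{-\Omega(L)}$. It is a single layer of Hadamards and two-qubit gates within plaquettes, and it gives checks of weight at most five. Away from the boundary it is periodic, with $O(1)$ two-qubit gates in a unit cell of $\Theta(m)$ qubits.

(b) If $Q$ is series–parallel and its decoder treats $x$ and $z$ separately, a periodic pattern of Hadamards suffices.

In the proof, constants implied by $O(\cdot)$ may depend on $Q$ and $T$, but not on $m$ or $\varepsilon$.

### A. Gadgets

A *gadget* is a finite plane graph with two terminals on its outer face. It has one *active* edge for each qubit of $Q$. The remaining edges are grouped into *pairs*. The two edges of a pair are joined by an auxiliary arc that meets nothing else, and the pair carries two independent commuting Paulis of our choice.

Let $\mathcal K$ be the group generated by $Z$ on cycles, $X$ on the stars of nonterminal vertices, and the pair operators. The gadget *implements* $Q$ if $\mathcal K$ contains the stabilizers of $Q$ and
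$$
Z(P)\,\bar Z,\qquad X(P^*)\,\bar X. \tag{5}
$$
Here $P$ is a path between the terminals, and $P^*$ is a dual path that crosses the gadget and separates them.

A series–parallel code has a gadget without pairs. Start from one active edge. Series composition creates a vertex and hence the check $\bar X\bar X$. Parallel composition creates a cycle and hence the check $\bar Z\bar Z$.

For general $Q$, take an encoding circuit $U$ on a line. Let it consist of single-qubit Cliffords and nearest-neighbor CZ gates, with ancillas in $|+\rangle$. Its diagram is planar. Replace the nodes of the diagram by vertex-disjoint graphs:

- The logical input becomes an edge $e_0$ joining the terminals.
- Each ancilla input becomes an isolated edge, which contributes $X$ to $\mathcal K$.
- Each dot of a CZ gate becomes a triangle, with one side facing each of the three incident lines. After exchanging the names $X$ and $Z$ on its sides, it contributes $XXX$, $ZZI$ and $IZZ$.
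- Each output becomes two parallel edges, contributing $XX$ and $ZZ$. One faces the incoming line and the other is active.

Every line segment of the diagram is now an arc between two edges $a$ and $b$. Pair them, with operators $A_a\otimes(CAC^\dagger)_b$ for $A=X,Z$. Here $C$ is the product of the single-qubit gates on the segment, and $C=H$ between the two dots of a CZ gate.

Multiplying generators at a CZ gate gives
$$
Z_{1,\rm in}Z_{1,\rm out},\qquad X_{1,\rm in}X_{1,\rm out}Z_{2,\rm out},
$$
and the same operators with $1\leftrightarrow2$. These are the conjugation rules of CZ. Multiplying along the circuit, we find $A_{\rm in}\otimes(UAU^\dagger)_{\rm out}\in\mathcal K$ for every Pauli $A$. Taking $A=X$ on an ancilla gives the stabilizers of $Q$. Taking $A=X,Z$ on $e_0$ gives Eq. (5), with $P=e_0$ and with $P^*$ crossing only $e_0$. Thus every $Q$ has a gadget.

### B. Layout

Take a second square lattice, the *outer lattice*, and replace each of its edges by the gadget. Draw the resulting graph periodically in $\mathbb Z^2$, with one outer vertex and two gadgets per unit cell. Vertices become disjoint trees and edges become disjoint paths. Select one lattice edge on each path. We can arrange that:

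1. The selected edges of a pair are opposite sides of a plaquette, and different pairs are far apart.
2. The selected active edges are horizontal.
3. A column containing an active edge contains no paired edge. It meets the drawing only in straight horizontal segments at least ten rows apart.

To do so, pull each paired edge along its arc and magnify the drawing. Select active edges at midpoints of horizontal segments. Close the remaining gap in each pair by a detour away from those columns.

Now stretch every column containing an active edge into $m$ columns. Each active edge becomes a chain. Thicken every other segment crossing such a column into a strip of three rows, including all horizontal and vertical edges inside it.

Call the drawn edges other than chains and pairs *open*. Call all undrawn edges *closed*. The deformation is the identity on open edges and chains, and $H$ on closed edges. On each pair it is a gate that makes the two chosen Paulis its flip operators. A check meets at most one pair, so its deformed weight is at most five.

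### C. Local decoding

Call the qubits outside the chains *passive*. We first show that their flips can usually be identified.

A passive qubit is *monitored* if it lies in a stretched column at distance more than ten from the two ends. A cell has $O(m)$ qubits, but only $O(1)$ unmonitored passive qubits. Call a cell *quiet* if each of its passive flips is monitored and is at distance more than ten from every other passive flip. Then
$$
\Pr(\text{a given cell is not quiet})=O(\varepsilon+m\varepsilon^2)=O(\varepsilon). \tag{6}
$$

A plaquette inside a strip has four open edges. A star away from the drawing has four closed edges. Either check reports the parity of the flips on its qubits. In a stretched column these checks form bands of at least two rows.

Each monitored qubit belongs to one or two such checks, and they identify it. Two adjacent checks share just one qubit. A qubit in only one check is its outer edge in the first or last row of a band. Hence all passive flips in a region of quiet cells can be read from the syndrome.

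Next we lift $\mathcal K$ to the lattice, replacing Paulis on active edges by the logical operators of the chains. Every lifted generator is a product of nearby checks and passive flip operators:

- A cycle of the gadget lifts to a lattice cycle, which is a sum of plaquettes. Its additional edges are open, where $Z$ is the flip operator.
- A nonterminal vertex corresponds to a set connected by open edges. The product of the stars in this set is $X$ on the incident selected edges, times $X$ on closed edges, where $X$ is the flip operator.
- A star inside a chain is $X_iX_{i+1}$ times $X$ on closed edges. It supplies the chain checks and lets us move $X$ along the chain.

In a quiet region the decoder therefore knows the full syndrome of $Q_m$ and the values of the lifted operators (5).

Fix a base point in each outer vertex and a base plaquette in each outer face. For an outer edge $e$, extend the lift of $P$ along open edges to a path $P_e$ between base points. Extend the lift of $P^*$ across closed edges to a dual path $P_e^*$ between base plaquettes. Decoding $Q_m$ yields estimates of the sums $x(P_e)$ and $z(P_e^*)$.

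By Eq. (6), each estimate is wrong with probability at most $\gamma+O(\varepsilon)\le2\gamma$. Whether it is wrong depends only on the errors in a block of cells around $e$, which we call the *neighborhood* of $e$. The number of cells in this block is an absolute constant.

We are left with a surface code on the outer lattice under weak noise with finite-range correlations. Appendix A treats its boundaries and proves that its failure probability is $e^{-\Omega(L)}$. This completes the proof of Proposition 3.

## IV. Translation-invariant codes from Hadamard gates

We now prove Theorem 1. Set
$$
p=\tfrac12-\frac{c_0}{\sqrt\eta},\qquad g=2\pi e,\qquad t=\frac{g+1}8,\qquad m=\lfloor t/\varepsilon\rfloor .
$$
Since $c_0^2=g/(g+1)$, Eq. (3) gives $m\beta^2\to g$.

Consider one chain under $\widetilde W$ as $\eta\to\infty$. By Eq. (4), $\mathbb E(-1)^{\bar x}\to e^{-2t}$. Pinsker's inequality bounds the limiting entropy of $\bar x$, in nats, by
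$$
H_x\le\ln2-\tfrac12e^{-4t}.
$$

By the central limit theorem, the log-likelihood ratio in favor of the true value of $\bar z$ converges to a normal variable of mean $2g$ and variance $4g$. The conditional entropy for this limiting channel is
$$
H_z=\frac{e^{-g/2}}{\sqrt{8\pi g}}\int_{\mathbb R}e^{-y^2/(8g)}\,e^{y/2}\ln(1+e^{-y})\,dy .
$$
Substituting $w=e^{-y}$ and integrating by parts gives
$$
\int_{\mathbb R}e^{y/2}\ln(1+e^{-y})\,dy=2\int_0^\infty\frac{dw}{\sqrt w\,(1+w)}=2\pi .
$$
Therefore
$$
H_z<\sqrt{\frac\pi{2g}}\,e^{-g/2}=\tfrac12e^{-(g+1)/2}=\tfrac12e^{-4t},
$$
and so
$$
H_x+H_z<\ln2. \tag{7}
$$

Equation (7) is the usual condition for a repetition code followed by hashing to succeed [6,7]. We replace the hashing code by a series–parallel one.

Given two independent noise bits with side information, Arıkan's *minus* transform retains their sum. His *plus* transform retains one bit and reveals the sum. If a sequence of transforms is chosen by fair coins, the conditional entropy is a bounded martingale that converges almost surely to $0$ or $\ln2$ [14]. Starting from entropy $H$, the limit is thus $\ln2$ with probability $H/\ln2$.

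Series composition applies minus to $x$ and plus to $z$. Parallel composition does the reverse, as in quantum polar codes [15]. Choose the compositions by fair coins. By Eq. (7) and a union bound, both entropies tend to zero with positive probability. Hence some finite series–parallel code $Q$ has failure probability below $\gamma/2$ on the limiting channels, with $x$ and $z$ decoded separately.

Keep this $Q$ fixed. Each of its two optimal failure probabilities is the expectation of a bounded continuous function of the chains' posterior error probabilities. These converge in law. Returning from $\widetilde W$ to $W$ costs $o(1)$, so $Q_m$ fails with probability below $\gamma$ for all large $\eta$. Proposition 3(b) proves Theorem 1. ∎

## V. Optimality among stabilizer codes

Proposition 3 needs a fixed inner code, whereas the best stabilizer code may change with $\eta$. We overcome this by showing that a chain at very large bias can replace a single qubit at a smaller, fixed bias. The following lemma is proved in Appendix B.

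**Lemma 4.** Fix $\kappa>0$ and $\lambda\in(0,1)$. Let $W$ be the noise (2), with $\beta^2\le\kappa\varepsilon$ and with $\varepsilon$ small enough in terms of $\kappa$ and $\lambda$. Let $W'$ be a Pauli noise with finite side information $S$, in which $x$ is independent of $(z,S)$. Suppose that under $W'$
$$
\Pr(x=1)\le(1-\lambda)\varepsilon,\qquad
\tau:=\mathbb E\Big[\mathbb E\big[(-1)^z\mid S\big]^2\Big]\ge(1+\lambda)\beta^2 .
$$
Then, for every stabilizer code, the entropy of the logical error class given the syndrome and side information is no larger under $W'$ than under $W$.

The lemma holds uniformly in the length of the code. This is needed because codes that operate near $p_{\rm stab}$ may be arbitrarily long.

A chain under $\widetilde W$ is a noise of the form $W'$, with its syndrome as side information. Its $\tau$ is the largest squared correlation between a uniform sign and a function of its $m$ noisy copies. Using the sum of the copies gives
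$$
\tau\ge\frac{m\beta^2}{1+m\beta^2}. \tag{8}
$$

*Proof of Theorem 2.* Define $c_*$ for now as the lower limit of $\sqrt\eta\,(\frac12-p_{\rm stab})$. It lies in $[1/\sqrt2,c_0]$ by Eq. (1) and Theorem 1. Fix $c>c_1>c_*$, and choose $\lambda>0$ with
$$
(1+\lambda)c_1^2<(1-\lambda)c^2 .
$$

There are arbitrarily large $\eta_1$ for which $p_1=\frac12-c_1/\sqrt{\eta_1}$ is below $p_{\rm stab}(\eta_1)$. Let $\varepsilon_1,\beta_1$ be the corresponding noise parameters. By Eq. (3), we can fix such an $\eta_1$ so large that Lemma 4 applies to them with $\kappa=9c_1^2$, and
$$
\frac w{1+w}>(1+\lambda)\beta_1^2,\qquad\text{where } w=8c^2(1-\lambda)\varepsilon_1. \tag{9}
$$
By Fano's inequality, some stabilizer code $Q$ with one logical qubit has conditional logical entropy at most $\gamma/2$ bits at $(p_1,\eta_1)$. Fix this code.

Now let $\eta\to\infty$, with $p=\frac12-c/\sqrt\eta$ and $m=\lfloor(1-\lambda)\varepsilon_1/\varepsilon\rfloor$. Then $m\beta^2\to w$. Equations (4), (8) and (9) show that for large $\eta$ a chain satisfies both hypotheses of Lemma 4 relative to $(\varepsilon_1,\beta_1)$.

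Thus $Q_m$ has conditional logical entropy at most $\gamma/2$ bits under $\widetilde W$. The optimal failure probability is at most this entropy, because $1-q\le-\log_2q$ for the largest posterior probability $q$. Under $W$ the failure probability is therefore below $\gamma$ for large $\eta$. Proposition 3(a) gives the required deformation, and $m=\Theta(\eta)$ gives the stated density of two-qubit gates.

Finally, the deformed codes are themselves stabilizer codes. So $p_{\rm stab}(\eta)\ge\frac12-c/\sqrt\eta$ for all large $\eta$. Since $c>c_*$ was arbitrary, the lower limit is a limit. ∎

## VI. Discussion

At large bias, two-dimensional locality and checks of weight five cost nothing in the leading term of the threshold gap. No stabilizer family has a smaller leading constant than the codes of Theorem 2. This includes the XY and XZZX codes, the random and translation-invariant CDSCs of Ref. [3], and all concatenated stabilizer constructions. We make no such claim for codes outside the stabilizer formalism, for which thresholds of several Pauli channels have recently been improved [17].

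The results are asymptotic and assume perfect measurements. The pattern depends on $\eta$, its unit cell is large, and we have not estimated the bias at which the bounds begin to hold. They do not settle the conjectured phase diagram of independent random deformations [3].

The value of $c_*$ within $[0.707,0.972]$ remains open. It is also open whether single-qubit deformations alone attain $c_*$. Our simulation cannot show this, because single-qubit Pauli measurements on planar code states produce only a restricted class of stabilizer states [18].

## Appendix A: Boundaries and outer decoding

We decode $x$. The argument for $z$ is the same on the dual lattice.

Extend the two star sides to lines, and let $\Sigma$ be the infinite strip between them. Set $x=0$ on the missing edges beyond the plaquette sides. The decoder then knows the sum of $x$ on every plaquette in $\Sigma$, and hence on every closed walk in $\Sigma$. It must find the sum along a path from beyond one plaquette side to beyond the other.

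We use only outer edges whose neighborhoods lie in $\Sigma$. Some of these neighborhoods extend beyond a plaquette side, and we handle them as follows.

*Case (b).* The estimate of $x(P_e)$ uses only plaquette checks. The decoder samples $x$ on the missing edges with the probabilities given by the periodic pattern. It adds their contribution to the syndrome, runs the bulk estimator, and subtracts their known contribution from the answer. The bulk error bound applies, and the pattern needs no modification.

*Case (a).* We modify each gadget whose neighborhood is not contained in the code.

- If the neighborhood extends beyond the line of a plaquette side, make all the selected edges of the gadget open, thickening its chains into strips.
- Otherwise make all its selected edges, including its chains, closed.

The bands of checks used in Sec. III C are preserved. Every gadget used for $x$ is now intact or open. In the open case $x(P_e)$ is a sum of passive flips, which the plaquettes determine except with probability $O(\varepsilon)$. Likewise, every gadget used for $z$ is intact or closed. In the closed case the stars determine $z(P_e^*)$ with the same accuracy.

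Now let $G$ be the subgraph of the outer lattice induced on a slightly narrower strip, so that all its edges have neighborhoods in $\Sigma$. Merge its vertices beyond the two plaquette sides into $s_0$ and $s_1$, respectively, and remove loops.

Let $\xi_e=1$ when the estimate of $x(P_e)$ is wrong. The sum of $\xi$ on each cycle of $G$ is known. The decoder chooses a vector $\hat\xi$ of minimum weight with these cycle sums, corrects the estimates, and adds them along a path from $s_0$ to $s_1$.

We bound the failure probability by the counting argument of Ref. [19]. The vector $\xi+\hat\xi$ sums to zero on all cycles, so it is a cut. If decoding fails, it contains a minimal cut separating $s_0$ from $s_1$. At least half the edges of this minimal cut lie in $\xi$, since otherwise adding it to $\hat\xi$ would lower the weight.

Such a cut is a self-avoiding dual path across the strip. It has $k\ge aL$ edges, for some $a>0$ independent of $L$. There are $O(L)\,3^k$ such paths of length $k$.

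There is an absolute constant $N$ such that any $j$ outer edges include at least $j/N$ with disjoint neighborhoods. Errors on these edges are independent, and each has probability at most $2\gamma$. Hence
$$
\Pr(\text{failure})\le O(L)\sum_{k\ge aL}3^k\,2^k\,(2\gamma)^{k/(2N)} .
$$
Choose $\gamma$ so that $6(2\gamma)^{1/(2N)}\le1/2$. The sum is then $e^{-\Omega(L)}$. ∎

## Appendix B: Comparison of the two noise models

We prove Lemma 4. Regard $W$ and $W'$ as classical channels that add the error to an input $(a,b)\in\mathbb F_2^2$. Call their outputs $Y$ and $Y'$, where $Y'$ includes $S$. By adding noise to $Y'$, we may assume that its flip probability is exactly $\varepsilon'=(1-\lambda)\varepsilon$.

Let $\mu$ be a strictly positive input law, and let a dot denote the derivative along a line through $\mu$. The second derivative of the output entropy is minus the Fisher information $\sum_y\dot P(y)^2/P(y)$. We show that the Fisher informations of the two channels satisfy $F'\ge F$.

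*The Fisher informations.* Write $\bar a=1-a$ and
$$
\mu_a=\sum_b\mu(a,b),\qquad h_a=\sum_b(-1)^b\mu(a,b),\qquad s_a=\frac{h_a}{\mu_a}\in[-1,1].
$$
Set $u=\dot\mu_0=-\dot\mu_1$ and $k_a=\dot h_a-s_a\dot\mu_a$. The first output bit has law
$$
M_a=\varepsilon+(1-2\varepsilon)\mu_a\quad\text{or}\quad M'_a=\varepsilon'+(1-2\varepsilon')\mu_a .
$$
Given that this bit equals $a$, the second output bit has bias $\beta h_a/M_a$ under $W$. Under $W'$, and given $S$, it has bias
$$
\mathbb E[(-1)^z\mid S]\;\frac{(1-\varepsilon')h_a+\varepsilon'h_{\bar a}}{M'_a}.
$$

A law of the form $M_a(1\pm\theta_a)/2$ has Fisher information
$$
\sum_a\frac{\dot M_a^2}{M_a}+\sum_a\frac{M_a\dot\theta_a^2}{1-\theta_a^2}.
$$
Split $F=F_1+F_2$ and $F'=F_1'+F_2'$ accordingly.

*The first bit.* Define
$$
\|v\|^2=\sum_a\frac{v_a^2}{M_a},\qquad D^2=\varepsilon^2u^2\sum_aM_a^{-3}.
$$
Since $M_a\ge\varepsilon$ and $M_0^2+M_1^2\le1$, we have $D^2\le\varepsilon u^2/(M_0M_1)^2$.

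Direct calculation gives
$$
F_1=\frac{u^2}{\mu_0\mu_1+\rho(\varepsilon)},\qquad \rho(\varepsilon)=\frac{\varepsilon(1-\varepsilon)}{(1-2\varepsilon)^2},
$$
and the same formula for $F_1'$ with $\varepsilon'$. The denominator of $F_1$ equals $M_0M_1/(1-2\varepsilon)^2$, and $d\rho/d\varepsilon\ge1$. It follows that
$$
F_1'-F_1\ge\frac{\lambda\varepsilon(1-2\varepsilon)^4u^2}{(M_0M_1)^2}\ge\lambda(1-2\varepsilon)^4D^2. \tag{B1}
$$

*The second bit.* Differentiating the two biases gives
$$
F_2\le\frac{\beta^2\|A\|^2}{1-\beta^2/(1-\varepsilon)^2},\qquad
F_2'\ge\tau\sum_a\frac{A_a'^2}{M_a'}\ge(1-2\varepsilon)\,\tau\|A'\|^2, \tag{B2}
$$
where
$$
A_a=k_a+\frac{\varepsilon s_a\dot\mu_a}{M_a},
$$
$$
A_a'=(1-\varepsilon')k_a+\varepsilon'k_{\bar a}+\frac{\varepsilon'(1-\varepsilon')(s_a-s_{\bar a})\dot\mu_a}{M_a'} .
$$
In Eq. (B2) we used $|h_a|\le M_a/(1-\varepsilon)$ and $M'_a\le M_a/(1-2\varepsilon)$.

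The first expression gives $\|A\|\le\|k\|+D$. In the second, the term $\varepsilon'k_{\bar a}$ has norm at most $\sqrt\varepsilon\,\|k\|$, because $M_a\ge\varepsilon M_{\bar a}$. The last term has norm at most $2D$, because $\varepsilon'/M_a'\le\varepsilon/M_a$. Thus $\|A'\|\ge(1-2\sqrt\varepsilon)\|k\|-2D$, and
$$
\|A\|^2\le\frac{(\|A'\|+3D)^2}{(1-2\sqrt\varepsilon)^2}
\le\frac{(1+\lambda/2)\|A'\|^2+9(1+2/\lambda)D^2}{(1-2\sqrt\varepsilon)^2}.
$$

Insert this into Eq. (B2), and use $\tau\ge(1+\lambda)\beta^2$ and $\beta^2\le\kappa\varepsilon$. For small $\varepsilon$ we obtain
$$
F_2\le F_2'+C\varepsilon D^2,
$$
where $C$ depends only on $\kappa$ and $\lambda$. Together with Eq. (B1), this gives $F'\ge F$ for small $\varepsilon$, uniformly in $\mu$ and in the direction of the line.

*From one qubit to a code.* The remaining step is the standard less-noisy argument [16]. We have shown that $H(Y')-H(Y)$ is concave in $\mu$. By Jensen's inequality, $I(J;Y')\ge I(J;Y)$ for every variable $J$ that affects the output only through the input.

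Send a uniformly random element of the code's normalizer through the product channel, and let $J$ be its logical class. Replace $W$ by $W'$ one qubit at a time. Conditioned on all the other outputs, $J$ affects the replaced output only through that qubit's input. So no replacement decreases the information about $J$.

Given the output, the error is distributed as the noise conditioned on its syndrome and side information. Its logical class differs from $J$ by a known shift. The conditional entropy of $J$ is therefore the entropy in Lemma 4. ∎
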